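\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the Hsu--Qin escape rate for Brownian motion\\
on a complete Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hsu and Qin that bounds the escape rate of Brownian motion on a complete Riemannian manifold by the volume growth. Restarting the process at deterministic times reduces the theorem to an $L^2$ bound on exit probabilities, which takes one integration by parts.
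\end{abstract}

\section{Introduction}

Let $M$ be a connected, geodesically complete Riemannian manifold and let $p(t,x,y)$ be the minimal fundamental solution of the heat equation
\[
\frac{\partial u}{\partial t}=\frac12\Delta u .
\]
With respect to the volume measure $dy$, this kernel is the transition density of Brownian motion $X$ on $M$. We write $\PP_x$ for the law of $X$ started at $x$ and $\zeta$ for its lifetime. When $\zeta=\infty$ almost surely, $M$ is called stochastically complete. Fix a point $z\in M$, and denote by $B(r)$ the open geodesic ball of radius $r$ about $z$ and by $|B(r)|$ its volume. Grigor'yan \cite{G86} discovered that $M$ is stochastically complete as soon as
\begin{equation}\label{test}
\int_1^\infty\frac{r\,dr}{\ln(2+|B(r)|)}=\infty .
\end{equation}
New proofs of this test, in forms that cover graphs and Dirichlet forms, were given recently by Gu, Hao, Huang and Sun \cite{GHHS} and by Ding, Huang, Liu and Zhou \cite{DHLZ}.

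A quantitative version of the question asks how far the process can travel in a given time. One calls an increasing function $R(t)$ an upper rate function if, $\PP_x$-almost surely, $d(X_t,x)\le R(t)$ for all large $t$. Such functions were derived from particular volume bounds by Takeda \cite{T}, Grigor'yan and Kelbert \cite{GK} and Grigor'yan \cite{G99e}. Grigor'yan and Hsu \cite{GH} obtained one from the integral in (\ref{test}) when $M$ is a Cartan--Hadamard manifold. Hsu and Qin \cite[Theorem 4.1]{HQ} then treated all complete manifolds. They considered
\begin{equation}\label{phi}
\phi(R)=\int_6^R\frac{r\,dr}{h(r)},\qquad h(r)=\ln|B(r)|+\ln\ln r,
\end{equation}
and proved that $C\psi(Ct)$ is an upper rate function for some constant $C$, where $\psi$ is the inverse of $\phi$. Their theorem was extended to strongly local Dirichlet forms by Ouyang \cite{O}, who also dropped the outer constant. Huang and Shiozawa \cite{HS} proved an analogue for weighted graphs, and Shiozawa \cite{S} one for jump-diffusions.

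The purpose of this note is to give a short, self-contained proof of the Hsu--Qin theorem. The result is Theorem \ref{main}, in which $C=25$ for every $M$.

\begin{remark}\label{conv}
The function $h$ increases to infinity. If $B(6)$ is so small that $h(6)\le0$, then (\ref{phi}) makes sense only after the lower limit $6$ is replaced by a point where $h>0$, and this replacement is understood throughout. We set $\phi=0$ to the left of the lower limit. If $\phi(\infty)<\infty$, then $\psi(t)$ must be read as $+\infty$ for large $t$, and the theorem is empty.
\end{remark}

The arguments in \cite{GH,HQ,O,HS} all bound the time needed to cross from one sphere to the next. A crossing begins at a random time and at a point of a sphere, whereas volume controls only averages over the starting point. In \cite{GH} averages are converted into pointwise bounds by a Sobolev inequality, and in \cite{HS} by a lower bound on the vertex measure. In \cite{HQ,O} one passes to the stationary reflecting process on a ball, applies the Lyons--Zheng decomposition \cite{LZ}, and covers the random time by a grid. A further argument with a harmonic function is then needed to return to a fixed starting point.

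Our proof has two steps and uses none of these tools. The first is an $L^2$ bound on the probability of an early exit from a ball (Lemma \ref{L2}). In the second, we fix a deterministic timetable $T_n$ and look at the \emph{first} ball $B(2^n)$ that the process leaves ahead of it (Proposition \ref{total}). At time $T_{n-1}$ the process is then still inside $B(2^{n-1})$. Its position at that time has a square integrable density, so the $L^2$ bound is all that is needed.

The ingredients have a history. Lemma \ref{L2} is a version of Takeda's inequality \cite{T}, which Grigor'yan \cite{G94} proved analytically; see also his lectures \cite{G18} on this inequality and on escape rates. We prove it by the exponential weights of Gaffney \cite{Ga} and Davies \cite{D}. The dyadic radii and the size of the time steps come from \cite{GH,HQ}. The timetable is a probabilistic counterpart of the iteration over balls in Grigor'yan's proof of (\ref{test}); see \cite[Section 9]{G99}. Our contribution is the observation that this iteration gives the full almost sure rate, from a fixed starting point and without crossing times.

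\section{Basic estimates on exit times}

Let $\tau(R)=\inf\{t\ge0: X_t\notin B(R)\}$. Since $M$ is complete, balls are relatively compact and $\tau(R)\uparrow\zeta$ as $R\uparrow\infty$. Besides the Markov property, we use two textbook facts (see \cite[Chapter 4]{H} and \cite[Chapter 7]{G09}).
\begin{itemize}
\item[(a)] The function $u(t,y)=\PP_y\{\tau(R)\le t\}$ is a smooth solution of the heat equation on $(0,\infty)\times B(R)$, and $u(t,y)\to0$ as $t\downarrow0$. Indeed, $1-u$ is the Dirichlet heat semigroup of $B(R)$ applied to the constant $1$.
\item[(b)] The integral $\int_M p(t,x,y)^2\,dy=p(2t,x,x)$ is finite. It is nonincreasing in $t$, because the heat semigroup is a contraction on $L^2$.
\end{itemize}

\begin{lemma}\label{L2}
For all $R,t>0$,
\[
\int_{B(R)}\PP_y\{\tau(2R)\le t\}^2\,dy\le4\,|B(2R)|\,e^{-R^2/t}.
\]
\end{lemma}

\begin{proof}
Let $u(s,y)=\PP_y\{\tau(2R)\le s\}$. For $a>0$ and $0<\delta<R$, put
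\[
\eta(y)=\sinh\bigl(a\,(R+\delta-d(y,z))^+\bigr).
\]
This function is Lipschitz, has compact support in $B(2R)$, and satisfies $|\nabla\eta|^2\le a^2(1+\eta^2)$ almost everywhere. With all integrals taken over $B(2R)$, define
\[
F(s)=|B(2R)|+\int\eta^2u(s,\cdot)^2 .
\]
Since $0\le u\le1$, we have $\int(1+\eta^2)u^2\le F$. By (a) and an integration by parts,
\[
F'=\int\eta^2u\,\Delta u=\int u^2|\nabla\eta|^2-\int|\nabla(\eta u)|^2\le a^2F .
\]
Also $F(0+)=|B(2R)|$ by bounded convergence, so $F(t)\le|B(2R)|e^{a^2t}$. On $B(R)$ we have $1+\eta^2\ge\cosh^2(a\delta)\ge e^{2a\delta}/4$. Hence
\[
\int_{B(R)}u(t,y)^2\,dy\le4e^{-2a\delta}F(t)\le4\,|B(2R)|\,e^{a^2t-2a\delta}.
\]
Take $a=R/t$ and let $\delta\uparrow R$.
\end{proof}

Restarting at a deterministic time turns this into a bound under $\PP_x$.

\begin{proposition}\label{step}
For all $x\in M$, $R,t>0$ and $T\ge s>0$,
\[
\PP_x\{\tau(R)>T,\ \tau(2R)\le T+t\}\le2\sqrt{p(2s,x,x)\,|B(2R)|}\;e^{-R^2/(2t)} .
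\]
\end{proposition}

\begin{proof}
On this event $X_T\in B(R)$, and the path after time $T$ leaves $B(2R)$ within time $t$. By the Markov property at $T$, the probability is at most
\[
\int_{B(R)}p(T,x,y)\,\PP_y\{\tau(2R)\le t\}\,dy .
\]
Now apply the Cauchy--Schwarz inequality, (b) and Lemma \ref{L2}.
\end{proof}

\section{Total waiting time}

Write $\tau_n=\tau(2^n)$. We add up the preceding estimate along a timetable read off from $\phi$.

\begin{proposition}\label{total}
Let $x\in M$. With $\PP_x$-probability $1$, there is a finite random $K\ge0$ such that
\[
24\,\tau_n\ge\phi(2^{n+1})-K\qquad\text{for all }n\ge1 .
\]
\end{proposition}

\begin{proof}
Let $E$ be the event that no such $K$ exists. Fix $s>0$ and an integer $N$ such that $2^N$ exceeds the lower limit in (\ref{phi}). Set
\[
T_n=s+\frac{\phi(2^{n+1})-\phi(2^{N+1})}{24},\qquad n\ge N .
\]
If $\tau_n>T_n$ for all $n\ge N$, then $K=\phi(2^{N+1})$ will do. On $E$ there is therefore a first $n\ge N$ with $\tau_n\le T_n$, and so
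\begin{equation}\label{first}
\PP_x(E)\le\PP_x\{\tau_N\le s\}+\sum_{n>N}\PP_x\{\tau_{n-1}>T_{n-1},\ \tau_n\le T_n\}.
\end{equation}
Since $h$ is increasing, for $n>N$ we have
\[
T_n-T_{n-1}=\frac1{24}\int_{2^n}^{2^{n+1}}\frac{r\,dr}{h(r)}\le\frac{(2^{n-1})^2}{4\,h(2^n)} .
\]
By Proposition \ref{step} with $R=2^{n-1}$, $T=T_{n-1}$ and $t=T_n-T_{n-1}$, the $n$th term of the series is at most
\[
2\sqrt{p(2s,x,x)\,|B(2^n)|}\;e^{-2h(2^n)}
=\frac{2\sqrt{p(2s,x,x)}}{|B(2^n)|^{3/2}\,(n\ln2)^2}\le\frac{C_s}{n^2}.
\]
Here $C_s$ depends on neither $n$ nor $N$, because $|B(2^n)|\ge|B(1)|$. Letting $N\to\infty$ in (\ref{first}) gives $\PP_x(E)\le\PP_x\{\zeta\le s\}$. Since $\zeta>0$, letting $s\downarrow0$ gives $\PP_x(E)=0$.
\end{proof}

\section{Upper rate function}

It remains to invert the bound in Proposition \ref{total}.

\begin{theorem}[Hsu and Qin \cite{HQ}]\label{main}
Let $M$ be a complete Riemannian manifold and $x,z\in M$. Define $\phi$ by \textup{(\ref{phi})}, using the balls centered at $z$. Suppose that $\phi(\infty)=\infty$, and let $\psi$ be the inverse function of $\phi$. Then, $\PP_x$-almost surely, $\zeta=\infty$ and
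\[
d(X_t,z)\le\psi(25t)\qquad\text{for all sufficiently large }t .
\]
In particular, $C\psi(Ct)$ is an upper rate function with $C=25$.
\end{theorem}

\begin{proof}
Take $K$ from Proposition \ref{total}. Given $t>K$, choose $n$ with $2^n\le\psi(25t)<2^{n+1}$. Then
\[
24\,\tau_n\ge\phi(2^{n+1})-K>25t-K>24t .
\]
Thus $t<\tau_n\le\zeta$ and $d(X_t,z)<2^n\le\psi(25t)$. As $t>K$ was arbitrary, $\zeta=\infty$. Finally, $\psi(t)\to\infty$, so $d(X_t,x)\le d(x,z)+\psi(25t)\le25\,\psi(25t)$ for all large $t$.
\end{proof}

As in \cite{HQ}, the theorem contains Grigor'yan's test and the known explicit rates.

\begin{corollary}[Grigor'yan \cite{G86}]
If \textup{(\ref{test})} holds, then $\phi(\infty)=\infty$ and $M$ is stochastically complete.
\end{corollary}

\begin{proof}
If $|B(r)|\ge\ln r$ for all large $r$, then eventually $h(r)\le2\ln|B(r)|$, and (\ref{test}) gives $\phi(\infty)=\infty$. Otherwise $h(R)\le2\ln\ln R$ along a sequence $R\to\infty$. Along it, $\phi(R)\ge\int_{R/2}^Rr\,dr/h(R)\to\infty$. In both cases Theorem \ref{main} applies.
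\end{proof}

\begin{corollary}
In each case below, if the volume bound holds for all large $r$, then $R(t)$ is an upper rate function for a suitable constant $C_1$:
\begin{enumerate}
\item[\textup{(1)}] $|B(r)|\le C$ and $R(t)=C_1\sqrt{t\ln\ln t}$;
\item[\textup{(2)}] $|B(r)|\le Cr^D$ and $R(t)=C_1\sqrt{t\ln t}$;
\item[\textup{(3)}] $|B(r)|\le e^{Cr^\alpha}$ with $0<\alpha<2$, and $R(t)=C_1t^{1/(2-\alpha)}$;
\item[\textup{(4)}] $|B(r)|\le e^{Cr^2}$ and $R(t)=e^{C_1t}$;
\item[\textup{(5)}] $|B(r)|\le e^{Cr^2\ln r}$ and $R(t)=\exp(e^{C_1t})$.
\end{enumerate}
\end{corollary}

\begin{proof}
For large $R$, the function $\phi(R)$ is at least a positive multiple of $R^2/\ln\ln R$, $R^2/\ln R$, $R^{2-\alpha}$, $\ln R$ and $\ln\ln R$, respectively. Invert these bounds and apply Theorem \ref{main}.
\end{proof}

\begin{remark}
The two terms of $h$ have separate roles in the proof of Proposition \ref{total}. The term $\ln|B(r)|$ absorbs the volume factor from Lemma \ref{L2}. The term $\ln\ln r$ makes the series in (\ref{first}) converge, just as it does in the classical proof of the law of the iterated logarithm.
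\end{remark}

\begin{thebibliography}{99}

\bibitem{D} Davies, E. B. (1992). Heat kernel bounds, conservation of probability and the Feller property. \emph{J. Anal. Math.} \textbf{58} 99--119.

\bibitem{DHLZ} Ding, Y., Huang, X., Liu, S. and Zhou, C. (2026). Analysis of Dirichlet forms I: Stochastic completeness. arXiv:2612.07489.

\bibitem{Ga} Gaffney, M. P. (1959). The conservation property of the heat equation on Riemannian manifolds. \emph{Comm. Pure Appl. Math.} \textbf{12} 1--11.

\bibitem{G86} Grigor'yan, A. (1986). On stochastically complete manifolds. \emph{Dokl. Akad. Nauk SSSR} \textbf{290} 534--537.

\bibitem{G94} Grigor'yan, A. (1994). Integral maximum principle and its applications. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{124} 353--362.

\bibitem{G99} Grigor'yan, A. (1999). Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{36} 135--249.

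\bibitem{G99e} Grigor'yan, A. (1999). Escape rate of Brownian motion on Riemannian manifolds. \emph{Appl. Anal.} \textbf{71} 63--89.

\bibitem{G09} Grigor'yan, A. (2009). \emph{Heat Kernel and Analysis on Manifolds}. Amer. Math. Soc., Providence, RI.

\bibitem{G18} Grigor'yan, A. (2018). Lectures on heat kernels on Riemannian manifolds. Lecture notes, Chinese Univ. of Hong Kong.

\bibitem{GH} Grigor'yan, A. and Hsu, E. P. (2009). Volume growth and escape rate of Brownian motion on a Cartan--Hadamard manifold. In \emph{Sobolev Spaces in Mathematics II} 209--225. Springer, New York.

\bibitem{GK} Grigor'yan, A. and Kelbert, M. (1998). Range of fluctuation of Brownian motion on a complete Riemannian manifold. \emph{Ann. Probab.} \textbf{26} 78--111.

\bibitem{GHHS} Gu, Q., Hao, L., Huang, X. and Sun, Y. (2026). Flow decomposition and stochastic completeness of weighted graphs. arXiv:2609.26138.

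\bibitem{H} Hsu, E. P. (2002). \emph{Stochastic Analysis on Manifolds}. Amer. Math. Soc., Providence, RI.

\bibitem{HQ} Hsu, E. P. and Qin, G. (2010). Volume growth and escape rate of Brownian motion on a complete Riemannian manifold. \emph{Ann. Probab.} \textbf{38} 1570--1582.

\bibitem{HS} Huang, X. and Shiozawa, Y. (2014). Upper escape rate of Markov chains on weighted graphs. \emph{Stochastic Process. Appl.} \textbf{124} 317--347.

\bibitem{LZ} Lyons, T. J. and Zheng, W. A. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} 249--271.

\bibitem{O} Ouyang, S. (2013). Volume growth, comparison theorem and escape rate of diffusion process. arXiv:1310.3996.

\bibitem{S} Shiozawa, Y. (2016). Escape rate of symmetric jump-diffusion processes. \emph{Trans. Amer. Math. Soc.} \textbf{368} 7645--7680.

\bibitem{T} Takeda, M. (1989). On a martingale method for symmetric diffusion processes and its applications. \emph{Osaka J. Math.} \textbf{26} 605--623.

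\end{thebibliography}

\end{document}
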